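\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Tur\'an's inequality and absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $(p_n)$ be the orthogonal polynomials of a measure $\mu$ on $[-1,1]$, scaled to equal $1$ at $x=1$. We ask what Tur\'an's inequality $p_n^2\ge p_{n-1}p_{n+1}$ on $[-1,1]$ implies for $\mu$. With no further hypothesis we show that the recurrence coefficients converge, that the support is an interval together with at most two points, that the density is positive almost everywhere on this interval, and that the Tur\'an determinants recover it. If $\mu$ is symmetric, it is absolutely continuous inside the interval, except for a possible mass at $0$. Such a mass can occur, but only when $\pm1$ carry mass too.
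\end{abstract}

\section{Introduction}

Let $d\mu=g(x)\,dx+d\mu_s$ be a probability measure on $[-1,1]$ with infinite support, where $\mu_s$ is singular. The points $\pm1$ need not belong to the support. The orthogonal polynomials with $p_n(1)=1$ satisfy
\begin{equation}\label{rec}
xp_n=\g_np_{n+1}+\b_np_n+\a_np_{n-1},\qquad \a_n+\b_n+\g_n=1,
\end{equation}
where $\a_0=0$ and all other $\a_n,\g_n$ are positive. The measure is symmetric when $\b_n\equiv0$. Put $h_n=1/\int p_n^2\,d\mu$, so that $\a_{n+1}h_{n+1}=\g_nh_n$. The orthonormal polynomials $P_n=\sqrt{h_n}\,p_n$ have recurrence coefficients $\lambda_n=\sqrt{\a_{n+1}\g_n}$ and $\b_n$. Our only standing hypothesis will be Tur\'an's inequality:
$$
\mbox{(T)}\qquad \Delta_n:=p_n^2-p_{n-1}p_{n+1}\ge0\ \mbox{ on $[-1,1]$ for all large $n$.}
$$

We prove that (T) excludes gaps in the essential support (Theorem \ref{thm:support}), and that it forces $h_n\Delta_n$ to converge almost everywhere to an explicit multiple of $1/g$ (Theorem \ref{thm:conv}). For symmetric measures it excludes every singular part except finitely many masses, whose possible positions are described in Theorem \ref{thm:ac}. For nonsymmetric measures with support $[-1,1]$ we do not determine the singular part.

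The inequality was found by Tur\'an \cite{Tu} for Legendre polynomials, and it was proved for ultraspherical polynomials by Szeg\H{o} \cite{Sz} and for Jacobi polynomials by Gasper \cite{Ga}. Sufficient conditions in terms of the recurrence coefficients are given in \cite{Szw1,Kr2,Szw2,Ka}. Berg and Szwarc \cite{BS} bounded $\Delta_n/(1-x^2)$ from below for symmetric measures with $(\a_n)$ increasing and concave, and deduced a bound for the density when $\a_n\to1/2$. The link between the determinants and the measure in their work is the following theorem of M\'at\'e and Nevai \cite{MN}, see also \cite{DN}.

\begin{thm}\label{thm:MN}
Let $(\lambda_n)$ and $(\b_n)$ have bounded variation, with limits $\lambda>0$ and $\b$, and put $x_\pm=\b\pm2\lambda$. Then $\mu$ is absolutely continuous on $(x_-,x_+)$ with a positive continuous density, and there
\begin{equation}\label{limit}
P_n^2-P_{n-1}P_{n+1}\longrightarrow\frac{8\sqrt{(x_+-x)(x-x_-)}}{\pi(x_+-x_-)^2\,g(x)} .
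\end{equation}
\end{thm}

These results all start from a regularity assumption on the coefficients. We know of no earlier result which derives the nature of the measure from the inequality alone. Theorem \ref{thm:MN} does not suffice for this, because (T) does not imply bounded variation, as Theorem \ref{thm:ex} shows.

Our method is to test (T) at $x=1$ and just below the largest zero of $p_{n-1}$. This controls the distance from the coefficients to a sequence of bounded variation. We then use Pr\"ufer variables as in Kiselev, Last and Simon \cite{KLS}, and almost orthogonality of oscillating sums in the spirit of Christ and Kiselev \cite{CK}. The closest relative of Theorem \ref{thm:ac} is Kiselev's theorem \cite{Ki} that a potential of size $O(1/x)$ creates no singular continuous spectrum. Our estimates do not give decay $O(1/n)$, and we use a different counting argument.

Two more published results are needed. First, the measures
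\begin{equation}\label{carmona}
\frac{dx}{\pi(\lambda_{n-1}^2P_n^2+P_{n-1}^2)}
\end{equation}
converge weakly to $\mu$, see \cite{Si}. Second, if $g>0$ a.e.\ on $[-1,1]$, then by M\'at\'e, Nevai and Totik \cite{MNT}
\begin{equation}\label{mnt}
\int_{-1}^1\Bigl|(P_n^2-P_{n-1}P_{n+1})\,g-\frac2\pi\sqrt{1-x^2}\Bigr|\,dx\to0 .
\end{equation}

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for a two-sided bound. Constants may depend on $\mu$ and on a fixed compact interval. Estimates are meant for large indices, and sums start at a fixed large index.

\section{Main results}

\begin{thm}\label{thm:support}
Assume {\rm (T)}. Then $\a_n$ and $\g_n$ converge to positive limits. The support of $\mu$ consists of an interval $[x_-,x_+]$ with $x_-<x_+$ and at most one point on each side of it. Moreover, at least one of the following holds.
\begin{enumerate}
\item[(i)] The recurrence coefficients have bounded variation.
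\item[(ii)] $[x_-,x_+]=[-1,1]$ and $\a_n,\g_n\to1/2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:conv}
Assume {\rm (T)}. For almost every $x\in[x_-,x_+]$ we have $g(x)>0$ and
$$
\lim_{n\to\infty}h_n\Delta_n(x)=\frac{8\sqrt{(x_+-x)(x-x_-)}}{\pi(x_+-x_-)^2\,g(x)} .
$$
\end{thm}

\begin{thm}\label{thm:ac}
Let $\mu$ be symmetric and assume {\rm (T)}. Then $\mu$ is absolutely continuous on $(x_-,x_+)\setminus\{0\}$. In particular it has no singular continuous part. If $\mu(\{1\})=0$, then $\mu(\{0\})=0$.
\end{thm}

\begin{cor}
A symmetric measure with support $[-1,1]$ satisfying {\rm (T)} is absolutely continuous if and only if it has no mass at $1$.
\end{cor}

Since $\mu(\{1\})=1/\sum h_n$, there is no such mass if $\a_n\le1/2$ for large $n$. The exception in Theorem \ref{thm:ac} cannot be removed.

\begin{thm}\label{thm:ex}
There is a symmetric measure with support $[-1,1]$ which satisfies {\rm (T)} and has masses at $-1$, $0$ and $1$.
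\end{thm}

Eliminating $p_{n+1}$ by \eqref{rec} gives
\begin{equation}\label{form}
\g_n\Delta_n=\g_np_n^2-(x-\b_n)p_np_{n-1}+\a_np_{n-1}^2 .
\end{equation}
This form is positive definite in the interior of the interval $I_n$ with endpoints
$$
\b_n\pm2\sqrt{\a_n\g_n}=1-(\sqrt{\a_n}\mp\sqrt{\g_n})^2 .
$$
The next lemma is related to Krasikov's use of Tur\'an inequalities to bound extreme zeros \cite{Kr1}.

\begin{lem}\label{lem:band}
Under {\rm (T)}, for large $n$ the interval $I_n$ contains all zeros of $p_n$ except possibly the smallest and the largest.
\end{lem}
\begin{proof}
Between the second largest zero of $p_n$ and the largest zero of $p_{n-1}$, the ratio $p_n/p_{n-1}$ takes every positive value. At the point where it equals $\sqrt{\a_n/\g_n}$, (T) and \eqref{form} give $x\le\b_n+2\sqrt{\a_n\g_n}$. At the left end use the value $-\sqrt{\a_n/\g_n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
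If $y$ is not a zero of any $p_n$, the ratios $r_n=p_{n+1}(y)/p_n(y)$ satisfy
\begin{equation}\label{ratio}
\g_n(r_n-1)+\a_n(1/r_{n-1}-1)=y-1 .
\end{equation}
For $y=-1$ write $r_n=-\rho_n$ with $\rho_n>0$. Then
\begin{equation}\label{left}
\g_n(1+\rho_n)+\a_n(1+1/\rho_{n-1})=2 ,
\end{equation}
so $\a_n,\g_n\le2$. By Lemma \ref{lem:band} and the interlacing of zeros, the length $4\sqrt{\a_n\g_n}$ of $I_n$ is bounded below. Hence so are $\a_n$ and $\g_n$. By (T) the sequence $(\rho_n)$ eventually decreases, and by \eqref{left} its limit $\rho$ is positive.

Suppose that the convex hull of the essential support is not $[-1,1]$. Choose $y\in(-1,1)$ outside this hull and different from all zeros. On one side of $y$ the number of zeros of $p_n$ is bounded, so $r_n$ eventually has constant sign. By (T), $|r_n|$ then decreases, and by \eqref{ratio} the limit $r$ of $r_n$ is not $0$, $1$ or $-\rho$. Regard \eqref{ratio} and \eqref{left} as a linear system for $(\g_n,\a_n)$. Its determinant tends to $(r-1)(1+\rho)(1/r+1/\rho)\ne0$. Thus $\a_n$ and $\g_n$ are smooth functions of bounded monotone sequences, and (i) holds.

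Otherwise the second largest zero of $p_n$ tends to $1$, and Lemma \ref{lem:band} gives $\a_n-\g_n\to0$. By \eqref{left}, $\a_n$ and $\g_n$ converge.

In both cases the essential support is the limit $[x_-,x_+]$ of the $I_n$, by Weyl's theorem. In the second case this forces $\a_n,\g_n\to1/2$, and then $\rho=1$. If two points of the support lay to the right of $x_+$, the second largest zero would have a limit greater than $x_+$, contrary to Lemma \ref{lem:band}. The left side is treated in the same way.
\end{proof}

On compact subsets of $(x_-,x_+)$, \eqref{form} now gives $h_n\Delta_n\asymp P_{n-1}^2+P_n^2$. Since $h_n^2/(h_{n-1}h_{n+1})\to1$, we also have
\begin{equation}\label{same}
P_n^2-P_{n-1}P_{n+1}=(1+o(1))h_n\Delta_n .
\end{equation}
So when (i) holds, Theorems \ref{thm:conv} and \ref{thm:ac} follow from Theorem \ref{thm:MN}. The next three sections treat the remaining case, in which (ii) holds and $\rho_n$ decreases to $1$.

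\section{Estimates of the recurrence coefficients}

We begin with identities which do not depend on (T). The polynomials $U_n=(p_n-p_{n+1})/(1-x)$ are orthogonal with respect to $(1-x)d\mu$, and $\g_nU_n=\a_nU_{n-1}+p_n$. The numbers $\delta_n=U_n(1)=p_{n+1}'(1)-p_n'(1)$ satisfy
\begin{equation}\label{delta}
\g_n\delta_n=\a_n\delta_{n-1}+1,\qquad \g_nh_n\delta_n=h_0+\dots+h_n .
\end{equation}
Put $R_n(u)=p_n(1-u)/U_n(1-u)$. Then $R_0=\g_0$ and
\begin{equation}\label{R}
R_n(u)=\g_n-\frac{\a_n\g_n}{\a_n+R_{n-1}(u)-u} .
\end{equation}
By induction, for $n\ge1$ the function $R_n$ is decreasing and concave on an interval $[0,u_n)$ and tends to $-\infty$ at $u_n$. As $1-u_n$ is a zero of $U_n$, we have $u_n<2$. Define
$$
a_n=R_n(0)=\frac1{\delta_n},\qquad z_n=-R_n'(0),\qquad t_n=\frac1{z_n},\qquad D_n=\frac{t_n}{a_n},
$$
$$
v_n=\log\frac{a_{n-1}}{a_n},\qquad w_n=\log\frac{t_{n-1}}{t_n},\qquad s_n=\log\Bigl(1+\frac{a_{n-1}}{\a_n}\Bigr).
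$$
Differentiation of \eqref{R} gives
\begin{equation}\label{z}
z_n=\frac{\a_n\g_n}{(\a_n+a_{n-1})^2}\,(z_{n-1}+1).
\end{equation}
From \eqref{delta} and \eqref{z} we obtain
\begin{equation}\label{vw}
v_n=\log\frac{\a_n}{\g_n}+s_n,\qquad \tau_n:=v_n+w_n=\log(1+t_{n-1})-s_n .
\end{equation}
Also $e^{s_n}=(h_0+\dots+h_n)/(h_0+\dots+h_{n-1})$, so
\begin{equation}\label{atom}
\mu(\{1\})>0\iff\sum s_n<\infty .
\end{equation}
Finally, let $u>0$ and $R_{n-1}(u)=-y<0$. At $x=1-u$ we have $p_n/p_{n-1}=1+u/y$, and \eqref{form} shows that
\begin{equation}\label{crit}
\Delta_n(1-u)\ge0\iff\frac{\a_n}{\g_n}\le\Bigl(1+\frac y{\g_n}\Bigr)\Bigl(1+\frac uy\Bigr).
\end{equation}

Now assume (T) and (ii). Since $\Delta_n(1)=0$ and $\Delta_n'(1)=\delta_{n-1}-\delta_n$, we have $v_n\ge0$. By \eqref{delta}, $\delta_n\to\infty$. Hence $v_n\to0$ and $s_n=(2+o(1))a_{n-1}$. The first factor in \eqref{z} tends to $1$, so $t_n\to0$ and $w_n\to0$.

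\begin{lem}\label{lem:w}
With $a=a_{n-1}$ and $t=t_{n-1}$ we have
$$
w_n\ge-C\sqrt{at}-Ca,\qquad 0\le v_n\le t+C\sqrt{at}+Ca .
$$
\end{lem}
\begin{proof}
Let $y=\sqrt{at}$ and choose $u\in(0,u_{n-1})$ with $R_{n-1}(u)=-y$. Concavity gives $u\le t(a+y)$. By (T) and \eqref{crit},
$$
\log\frac{\a_n}{\g_n}\le\log(1+t)+\frac y{\g_n}+\frac{at}y .
$$
Now use \eqref{vw}.
\end{proof}

Call a pair of sequences $(v_n^*)$, $(\eta_n)$ \emph{admissible} if $(v_n^*)$ has bounded variation, $(\eta_n)$ decreases to $0$ with $\eta_{n-1}\asymp\eta_n$, and the numbers $k_n=|v_n-v_n^*|$ satisfy
\begin{equation}\label{adm}
a_n+|v_n^*|+k_n\lesssim\eta_n,\qquad k_n\lesssim\log(\eta_{n-1}/\eta_n).
\end{equation}
For such a pair $\sum k_n\eta_n<\infty$, and so $\sum k_n^2<\infty$.

By \eqref{delta} and \eqref{left}, $(\a_n,\g_n)$ solves the linear system
\begin{equation}\label{sys}
\g-e^{-v}\a=a_n,\qquad \g(1+\rho_n)+\a(1+1/\rho_{n-1})=2
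\end{equation}
with $v=v_n$. The solution depends smoothly on $(v,a_n,\rho_n,\rho_{n-1})$. Let $(\a_n^*,\g_n^*)$ be the solution with $v=v_n^*$. These two sequences have bounded variation, tend to $1/2$, and differ from $\a_n,\g_n$ by $O(k_n)$.

\begin{prop}\label{prop:adm}
There is an admissible pair with $\eta_n\asymp a_n+t_n$. If $D_n\to\infty$, it satisfies
$$
v_n-v_n^*=-w_n+O(a_{n-1}-a_n),\qquad |w_n|\lesssim\log(\eta_{n-1}/\eta_n),
$$
and the negative parts $w_j^-=\max(-w_j,0)$ satisfy
\begin{equation}\label{wminus}
\sum_{j\le n}w_j^-\lesssim1+\sum_{j\le n}D_{j-1}^{-1/2}|w_j| .
\end{equation}
\end{prop}
\begin{proof}
Put $b_n=\max(t_n,8a_n)$ and $e_n=\sqrt{a_nb_n}$. We claim that $(e_n)$ decreases and that
\begin{equation}\label{be}
b_n-b_{n-1}\le C_0(e_{n-1}-e_n).
\end{equation}
If $D_{n-1}<4$, then $b=8a$ at both indices and the claim is clear. If $D_{n-1}\ge4$, then $\tau_n\ge t_{n-1}/3$ by \eqref{vw}. Since $a_nt_n=a_{n-1}t_{n-1}e^{-\tau_n}$, we get $e_n\le e_{n-1}$. If in addition $b_n>b_{n-1}$, then $b_n=t_n$, and Lemma \ref{lem:w} gives
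$$
b_n-b_{n-1}\le t_n-t_{n-1}\lesssim t_{n-1}\sqrt{a_{n-1}t_{n-1}}\lesssim\sqrt{a_{n-1}t_{n-1}}-\sqrt{a_nt_n}\le e_{n-1}-e_n .
$$
This proves the claim.

Set $\eta_n=b_n+(2C_0+1)e_n$. Then $\eta_n\asymp b_n\asymp a_n+t_n$. By \eqref{be} and $a_n=e_n^2/b_n$,
\begin{equation}\label{var}
|a_n-a_{n-1}|+|b_n-b_{n-1}|\lesssim\eta_{n-1}-\eta_n .
\end{equation}
Let $\a_n^0$ be the solution of \eqref{sys} for $v=0$, and put $s_n^0=\log(1+a_{n-1}/\a_n^0)$. Then $(s_n^0)$ has bounded variation, and $s_n-s_n^0=O(a_{n-1}v_n)=O(a_{n-1}-a_n)$. Take a Lipschitz function $0\le\chi\le1$ which is $0$ on $[8,16]$ and $1$ on $[32,\infty)$, and define
$$
v_n^*=\chi_n\bigl(\log(1+b_{n-1})-s_n^0\bigr),\qquad \chi_n=\chi(b_n/a_n).
$$
Since $\chi_n$ changes only where $b_n\asymp a_n$, this sequence has bounded variation by \eqref{var}. If $\chi_n>0$, then $b=t$ at the indices $n-1$ and $n$. So \eqref{vw} gives
$$
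v_n-v_n^*=(1-\chi_n)v_n-\chi_nw_n+O(a_{n-1}-a_n).
$$
If $\chi_n<1$, then $a_n\asymp\eta_n$, and \eqref{var} gives $v_n\lesssim\log(\eta_{n-1}/\eta_n)$. If $\chi_n>0$, it gives the same bound for $|w_n|$. Together with Lemma \ref{lem:w} this proves \eqref{adm}.

If $D_n\to\infty$, then eventually $\chi_n=1$, $b_n=t_n$ and $e_nz_n=D_n^{-1/2}$. By \eqref{be}, $w_j^-\lesssim(e_{j-1}-e_j)z_j$, and summation by parts yields \eqref{wminus}.
\end{proof}

\section{Convergence of the Tur\'an determinants}

Fix an admissible pair, a compact interval $K\subset(-1,1)$, and a slightly larger one $K'$. The symbol $\xi_n$ denotes a nonnegative summable sequence which does not depend on $x$ and may change from line to line.

Put $\sigma_n=\sqrt{\a_n^*/\g_n^*}$, and define $\omega_n(x)\in(0,\pi)$ by
$$
x=1-\a_n^*-\g_n^*+2\sqrt{\a_n^*\g_n^*}\,\cos\omega_n .
$$
On $K'$ we have $\omega_n\to\arccos x$ with all derivatives. Let $\psi_n=\sum_{j\le n}\omega_j$ and
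$$
W_n=e^{i\omega_n}p_n-\sigma_np_{n-1},\qquad Z_n=\sqrt{\a_nh_n}\,W_n=\sqrt{E_n}\,e^{i\varphi_n}.
$$
By \eqref{form},
\begin{equation}\label{E}
h_n\Delta_n=(2+o(1))E_n,\qquad E_n\asymp P_{n-1}^2+P_n^2 .
\end{equation}

\begin{lem}\label{lem:prufer}
There are functions $B_n$ with $\|B_n\|_{C^3(K')}\lesssim k_n$ such that on $K$
\begin{align}
\log(E_{n+1}/E_n)&=2\Re\bigl(B_ne^{-2i\varphi_n}\bigr)+O(\xi_n),\label{amp}\\
\varphi_{n+1}-\varphi_n&=\omega_{n+1}+O(k_n+\xi_n).\label{ph}
\end{align}
If $\mu$ is symmetric, then more precisely
\begin{align}
\log(E_{n+1}/E_n)&=(v_n-v_n^*)\cos2\varphi_n+O(\xi_n),\label{amps}\\
\varphi_{n+1}-\varphi_n&=\omega_{n+1}-\tfrac12(v_n-v_n^*)\sin2\varphi_n+O(\xi_n).\label{phs}
\end{align}
\end{lem}
\begin{proof}
We drop the index $n$ from $\sigma,\omega,W,\a^*,\g^*$, and put $\dot\a=\a_n-\a^*$, $\dot\g=\g_n-\g^*$. Let $\tilde p=2\sigma p_n\cos\omega-\sigma^2p_{n-1}$ be the value which $p_{n+1}$ would have with the starred coefficients. Then $\tilde p-\sigma e^{-i\omega}p_n=\sigma W$, and
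\begin{equation}\label{inv}
p_{n-1}=\frac{\Im(e^{-i\omega}W)}{\sigma\sin\omega},\qquad p_n=\frac{\Im W}{\sin\omega},\qquad \tilde p=\frac{\sigma\Im(e^{i\omega}W)}{\sin\omega}.
\end{equation}
By \eqref{rec}, $\g_n(p_{n+1}-\tilde p)=-\dot\g(\tilde p-p_n)-\dot\a(p_{n-1}-p_n)$. Hence
$$
e^{-i\omega_{n+1}}W_{n+1}=\sigma W+\Im(cW)+O(\xi_n|W|),
$$
where
$$
c=-\frac{\dot\g(\sigma e^{i\omega}-1)+\dot\a(\sigma^{-1}e^{-i\omega}-1)}{\g^*\sin\omega}.
$$
Here $\xi_n$ contains $k_n^2$ and the increments of $\a_n^*,\g_n^*$. We have $\Im c=\sigma(\dot\a/\a^*-\dot\g/\g^*)$, and therefore
$$
\sqrt{\frac{\a_{n+1}h_{n+1}}{\a_nh_n}}=\sqrt{\frac{\g_n}{\a_n}}=\frac1\sigma\Bigl(1-\frac{\Im c}{2\sigma}+O(k_n^2)\Bigr).
$$
It follows that
$$
\frac{Z_{n+1}}{Z_n}=e^{i\omega_{n+1}}\Bigl(1-\frac{i\Re c}{2\sigma}+\frac{i\bar c}{2\sigma}e^{-2i\varphi_n}+O(\xi_n)\Bigr).
$$
This gives \eqref{amp} and \eqref{ph} with $B_n=i\bar c/(2\sigma)$. In the symmetric case $\rho_n=1$, so \eqref{sys} gives $\dot\a=-\dot\g=\frac14(v_n-v_n^*)+O(k_n\eta_n)$ and $\sigma=1+O(\eta_n)$. Thus $c=i(v_n-v_n^*)+O(k_n\eta_n)$, which proves \eqref{amps} and \eqref{phs}.
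\end{proof}

A \emph{block} is a set of consecutive indices $J=[m,n)$. We write $|J|=n-m$, $k(J)=\sum_{j\in J}k_j$, and similarly for other sequences. Put
$$
S_J=\sum_{j\in J}B_je^{-2i(\psi_j-\psi_m)} .
$$
If $k(J)\lesssim1$, then \eqref{amp} and \eqref{ph} give
\begin{equation}\label{block}
|\log(E_n/E_m)|\lesssim|S_J|+k(J)^2+\xi(J).
\end{equation}
The next lemma is a form of the large sieve, proved by Gallagher's method.

\begin{lem}\label{lem:sieve}
Let $S=\sum_{j\in J}f_je^{-2i(\psi_j-\psi_m)}$, and divide $K$ into $2|J|$ equal intervals $I$. Then
$$
\sum_I\max_I|S|^2\lesssim|J|\sum_{j\in J}\|f_j\|_{C^3(K')}^2 .
$$
\end{lem}
\begin{proof}
We have $|(\psi_j-\psi_l)'|\asymp|j-l|$, and the higher derivatives are $O(|j-l|)$. Insert a smooth cutoff supported in $K'$ and integrate by parts twice. The $(j,l)$ term of the integral of $|S|^2$ is then $O(\|f_j\|_{C^2}\|f_l\|_{C^2}(1+|j-l|)^{-2})$. Hence $\int_K|S|^2\lesssim\sum\|f_j\|_{C^2}^2$. The function $S'/|J|$ is a sum of the same form, whose coefficients have $C^2$ norms $O(\|f_j\|_{C^3})$. Finally,
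$$
\max_I|S|^2\lesssim|J|\int_I\bigl(|S|^2+|S'|^2/|J|^2\bigr).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Use the pair of Proposition \ref{prop:adm}. On the indices with $e^{-l-1}<\eta_n\le e^{-l}$, the $k_n$ are $O(e^{-l})$ and have a bounded sum. Split these indices into $O(l^2)$ blocks with $k(J)\lesssim l^{-2}$. Summing over all blocks and using Lemma \ref{lem:sieve}, we get
$$
\sum_Jk(J)^2<\infty,\qquad \sum_J\int_K|S_J|\,dx\lesssim\sum_ll^2e^{-l/2}<\infty .
$$
Inside a block, $\log E_n$ varies by $O(k(J)+\xi(J))$, which tends to $0$. So by \eqref{block}, $E_n$ has a finite positive limit a.e.\ on $K$.

In particular $\sup_n(P_{n-1}^2+P_n^2)<\infty$ a.e.\ on $(-1,1)$. The densities in \eqref{carmona} thus have a common minorant which is positive a.e.\ there. Hence $g>0$ a.e. The limit is now identified by \eqref{mnt}, \eqref{same} and \eqref{E}.
\end{proof}

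\section{Absolute continuity}

We keep the notation of Section 4. To pass from Lebesgue measure to $\mu$ we need a local bound for $E_m\,d\mu$.

\begin{lem}\label{lem:mass}
Let $J=[m,n)$, let $Y\subset K$ be a Borel set, and let $c_j>0$. Suppose that on $Y$
$$
|Z_j|\ge c_j|Z_m|,\qquad |\varphi_j-\varphi_m-(\psi_j-\psi_m)|\le\tfrac12\qquad(j\in J).
$$
Then for every interval $I\subset K$ of length at most $1/|J|$,
$$
\int_{Y\cap I}E_m\,d\mu\lesssim\Bigl(\sum_{j\in J}c_j^2\Bigr)^{-1}.
$$
\end{lem}
\begin{proof}
After cutting $I$ into a bounded number of pieces we may assume that its length is at most $\varepsilon/|J|$, with a small fixed $\varepsilon$. Choose $x_0\in I$. Let $\tilde Z_j$ be obtained from $Z_j$ by replacing $\omega_j(x)$ by $\omega_j(x_0)$. It is a combination of $P_j$ and $P_{j-1}$ with bounded constant coefficients, and $|\tilde Z_j-Z_j|\lesssim\varepsilon|Z_j|$ on $I$. The polynomial
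$$
Q=\sum_{j\in J}c_je^{-i(\psi_j(x_0)-\psi_m(x_0))}\tilde Z_j
$$
satisfies $\int|Q|^2d\mu\lesssim\sum c_j^2$ by orthonormality. On $Y\cap I$ the argument of each term is within $1$ of $\varphi_m$, so $|Q|\gtrsim|Z_m|\sum c_j^2$ there.
\end{proof}

By Lemma \ref{lem:prufer} there is $\kappa>0$ such that, whenever $k(J)\le\kappa$, the lemma applies with $Y=K$ and $c_j=1/2$. Together with Lemma \ref{lem:sieve} this gives
\begin{equation}\label{mu2}
\int_IE_m\,d\mu\lesssim\frac1{|J|},\qquad \int_K|S_J|^2E_m\,d\mu\lesssim\sum_{j\in J}k_j^2 .
\end{equation}

\begin{lem}\label{lem:weak}
For all large $m$ and all $R>0$,
$$
\mu_s\{x\in K:E_m(x)\ge R\eta_m\}\lesssim1/R .
$$
\end{lem}
\begin{proof}
If $\sum k_n<\infty$, then $\mu_s(K)=0$ by Theorem \ref{thm:MN}. Otherwise put $m_1=m$ and $\varepsilon_l=\kappa l^{-2/3}/2$, and let $J_l=[m_l,m_{l+1})$ be the shortest block with $k(J_l)\ge\varepsilon_l$. By \eqref{adm}, for some $c>0$,
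$$
k_j\lesssim\eta_m\exp(-cl^{1/3})\qquad(j\ge m_l).
$$
For large $m$ it follows that $k(J_l)\le2\varepsilon_l$ for all $l$, and that $|J_l|\to\infty$.

Among the points with $E_m\ge R\eta_m$, let $X_l$ consist of those for which $l$ is the first index with $|S_{J_l}|>\varepsilon_l^2$. Let $X_\infty$ consist of those with no such index. Since $\sum\varepsilon_l^2<\infty$, \eqref{block} gives $E_{m_l}\gtrsim R\eta_m$ on $X_l\cup X_\infty$. By the second estimate in \eqref{mu2},
$$
\mu(X_l)\lesssim\frac1{R\eta_m\varepsilon_l^4}\sum_{j\in J_l}k_j^2\lesssim\frac{\exp(-cl^{1/3})}{R\varepsilon_l^3}.
$$
The sum over $l$ is $O(1/R)$. By the first estimate in \eqref{mu2}, $\mu(X_\infty\cap I)\lesssim|I|/(R\eta_m)$ for all intervals of length $1/|J_l|$ and all large $l$. Hence $\mu$ is absolutely continuous on $X_\infty$.
\end{proof}

From now on $\mu$ is symmetric. The next proposition treats perturbations of one sign which can make $E_n$ decay exactly like $\eta_n$, but no faster.

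\begin{prop}\label{prop:crit}
Suppose that for some admissible pair
$$
v_n-v_n^*=\pm\nu_n+O(\xi_n),\qquad 0\le\nu_n\lesssim\eta_n,\qquad d_n:=\exp\sum_{j<n}\nu_j\asymp\frac1{\eta_n},
$$
with a fixed choice of sign. Then $\mu_s(K)=0$.
\end{prop}
\begin{proof}
Put $F_n=d_nE_n$. Let $\theta_n=\varphi_n+\pi/2$ for the plus sign and $\theta_n=\varphi_n$ for the minus sign. By \eqref{amps} and \eqref{phs},
\begin{align}
\log(F_{n+1}/F_n)&=2\nu_n\sin^2\theta_n+O(\xi_n),\label{F}\\
|\theta_{n+1}-\theta_n-\omega_{n+1}|&\le\nu_n|\sin\theta_n|+O(\xi_n).\label{theta}
\end{align}
Thus $F_n\gtrsim F_m\gtrsim1$ for $n\ge m$. By Lemma \ref{lem:weak} and Fatou's lemma, the set where $F_n\to\infty$ is $\mu_s$-null. At all other points $\sum\nu_n\sin^2\theta_n<\infty$. By Egorov's theorem it suffices to prove that $\mu(Y)=0$ for every Borel set $Y\subset K$ on which this series converges uniformly.

Divide the indices into consecutive blocks $J_l=[n_l,n_{l+1})$, each the shortest with $\nu(J_l)\ge1$. Then $\nu(J_l)\le2$, and the numbers $q_l=|J_l|/d_{n_l}$ are bounded below because $\nu_j\lesssim1/d_j$. Hence there are infinitely many $l$ with
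\begin{equation}\label{good}
q_l\le2q_{l'}\qquad\mbox{for all }l'\ge l .
\end{equation}
Fix integers $N\ge2$ and $L\ge Ne^{2N}$, and let $l\to\infty$ through such indices. Write $m=n_l$ and $d=d_m$. The implied constants below do not depend on $N$ or $L$. By \eqref{theta} and the Cauchy--Schwarz inequality,
\begin{equation}\label{lock}
\theta_j=\theta_m+\psi_j-\psi_m+o(1)\qquad(m\le j\le n_{l+N})
\end{equation}
uniformly on $Y$.

We first show that if $1\le T\le|J_l|$ is an integer and $I$ has length at most $1/(LT)$, then
\begin{equation}\label{cell}
\mu(Y\cap I)\lesssim\frac d{NT}.
\end{equation}
Apply Lemma \ref{lem:mass} to $[m,n)$, where $n=\min(m+LT,n_{l+N})$, with $c_j^2\asymp d/d_j$. Since $E_m\gtrsim1/d$, it is enough to check that $\Sigma=\sum_{m\le j<n}d/d_j\gtrsim NT$. If $n=m+LT$, then $\Sigma\ge LTe^{-2N}\ge NT$. Otherwise \eqref{good} gives
$$
\Sigma\gtrsim d\,(q_l+\dots+q_{l+N-1})\gtrsim N|J_l|\ge NT .
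$$

Next we count the intervals needed to cover $Y$. Split $J_l$ into three consecutive blocks $J',J'',J'''$, each with $\nu$-sum at least $1/4$. By \eqref{lock}, uniformly on $Y$,
\begin{equation}\label{res}
\sum_{j\in J_l}\nu_j\sin^2(\theta_m+\psi_j-\psi_m)=o(1).
\end{equation}
Therefore $|\sum_{j\in J''}\nu_je^{-2i\psi_j}|\ge1/5$ on $Y$. Since $\sum_{j\in J''}\nu_j^2\lesssim1/d$, Lemma \ref{lem:sieve} shows that $Y$ is covered by $O(|J''|/d)$ intervals of length at most $1/|J''|$.

By \eqref{res} we also have
$$
\sum_{j\in J'}\sum_{j'\in J'''}\nu_j\nu_{j'}\int_Y\sin^2(\psi_{j'}-\psi_j)\,d\mu=o(1).
$$
So we can choose $j\in J'$ and $j'\in J'''$ such that $|\sin(\psi_{j'}-\psi_j)|\le1/L$ on $Y$, outside a set of $\mu$-measure $o(1)$. Put $T=j'-j$, so that $|J''|\le T\le|J_l|$. We have $|(\psi_{j'}-\psi_j)'|\asymp T$. Within each of the covering intervals, the set where $|\sin(\psi_{j'}-\psi_j)|\le1/L$ is thus covered by $O(T/|J''|)$ intervals of length $1/(LT)$. By \eqref{cell},
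$$
\mu(Y)\lesssim o(1)+\frac{|J''|}d\cdot\frac T{|J''|}\cdot\frac d{NT}=o(1)+\frac1N .
$$
Let $l\to\infty$ and then $N\to\infty$.
\end{proof}

It remains to show that a singular part away from $0$ would force the hypotheses of Proposition \ref{prop:crit}. We use the expression
$$
\Gamma_n=p_{n-1}^2+p_n^2-2xp_{n-1}p_n ,
$$
which also appears in \cite[Prop.~2.1]{BS}.

\begin{lem}\label{lem:G}
The polynomials $G_n=\g_nh_n(\delta_n\Gamma_{n+1}+p_{n+1}^2-p_n^2)$ satisfy
$$
G_n-G_{n-1}=\a_n\g_nh_n(\delta_n-\delta_{n-1})(p_{n+1}-p_{n-1})^2 .
$$
\end{lem}
\begin{proof}
With $f=p_{n+1}-p_{n-1}$ we have $p_{n+1}=xp_n+\a_nf$ and $p_{n-1}=xp_n-\g_nf$. Hence
$$
\Gamma_{n+1}=(1-x^2)p_n^2+\a_n^2f^2,\qquad \Gamma_n=(1-x^2)p_n^2+\g_n^2f^2 .
$$
Substitute these and use $\g_{n-1}h_{n-1}=\a_nh_n$. The terms with $p_nf$ cancel. The terms with $p_n^2$ cancel by \eqref{delta}. The coefficient of $f^2$ is $\a_n\g_nh_n(\a_n\delta_n-\g_n\delta_{n-1}+1)$, and by \eqref{delta} the last factor equals $\delta_n-\delta_{n-1}$.
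\end{proof}

So $G_n$ increases, and $G_n\asymp\delta_nE_n$ on $K$. By \eqref{inv} and $p_{n+1}-\tilde p=o(|W|)$, we have $h_n(p_{n+1}-p_{n-1})^2=(8\cos^2\varphi_n+o(1))E_n$. Therefore, for each $c>0$ and large $n$,
\begin{equation}\label{Ggrow}
\log(G_n/G_{n-1})\gtrsim cv_n\qquad\mbox{if }\cos^2\varphi_n\ge c .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
Suppose that $\mu_s(K)>0$ for a compact interval $K\subset(-1,1)\setminus\{0\}$. Start with the pair of Proposition \ref{prop:adm}. For $x\in K$ we have $\varphi_{n+1}-\varphi_n\to\arccos x$, and neither this angle nor its double is a multiple of $\pi$. Hence, for a small $c>0$, each of the sets
$$
\mathcal C=\{n:\cos^2\varphi_n(x)<c\},\qquad \mathcal S=\{n:\sin^2\varphi_n(x)<c\}
$$
contains at most one of any three consecutive large indices. Recall that
\begin{equation}\label{D}
\log(D_n/D_{n-1})=2v_n-\tau_n=\tau_n-2w_n .
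\end{equation}

\emph{Case 1: $\liminf D_n<\infty$.} Along a subsequence $\eta_m\asymp a_m$, so that $G_m\asymp E_m/\eta_m$. Since $G_n$ increases, Lemma \ref{lem:weak} shows that it is bounded $\mu_s$-a.e.\ on $K$. Fix such a point $x$. By \eqref{Ggrow}, $\sum_{n\notin\mathcal C}v_n<\infty$.

By \eqref{vw} and Lemma \ref{lem:w}, there is $D^*$ such that $D_{n-1}\ge D^*$ implies $\tau_n\ge0.9\,t_{n-1}$ and $v_n\le1.1\,t_{n-1}$. Also $t_n/t_{n-1}\to1$. Over three consecutive such indices, the sum of $2v_n-\tau_n$ is therefore at most twice the sum of those $v_n$ with $n\notin\mathcal C$. By \eqref{D}, $\log D_n$ can grow only by a bounded amount while $D_n\ge D^*$. So $(D_n)$ is bounded.

Lemma \ref{lem:w} now gives $v_n\lesssim a_n$. Hence $v_n^*=0$, $\eta_n=a_n$ is an admissible pair. Proposition \ref{prop:crit} applies with $\nu_n=v_n$ and gives $\mu_s(K)=0$, a contradiction.

\emph{Case 2: $D_n\to\infty$.} Now $\eta_n\asymp t_n$. Put $\Lambda_n=\log z_n=\sum_{j\le n}w_j+O(1)$. By Proposition \ref{prop:adm},
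\begin{equation}\label{small}
\sum_{j\le n}|w_j|\lesssim\Lambda_n,\qquad \sum_{j\le n}w_j^-=o(\Lambda_n).
\end{equation}
Let $m_l$ be the first index with $\eta_{m_l}\le e^{-l}$. By Lemma \ref{lem:weak} and the Borel--Cantelli lemma, there is $x\in K$ with $E_{m_l}(x)\le l^2\eta_{m_l}$ for all large $l$. Between $m_l$ and $m_{l+1}$, the quotient $E_n/\eta_n$ changes by a bounded factor. So $z_nE_n(x)\lesssim\Lambda_n^2$, and \eqref{amps} gives
$$
2\sum_{j\le n}w_j\sin^2\varphi_j=\log(z_nE_n)+O(1)\le o(\Lambda_n).
$$
With \eqref{small} this shows that $\sum_{j\le n,\,j\notin\mathcal S}|w_j|=o(\Lambda_n)$. On the other hand, $w_j\le\tau_j=(1+o(1))t_{j-1}$ and $\sum\tau_j=\infty$. Hence
$$
\Lambda_n\le\sum_{j\le n,\,j\in\mathcal S}\tau_j+o(\Lambda_n)\le\Bigl(\frac13+o(1)\Bigr)\sum_{j\le n}\tau_j+o(\Lambda_n).
$$
By \eqref{D}, $\log D_n\ge(1-o(1))\Lambda_n$. Thus $D_{j-1}^{-1/2}\lesssim\eta_j^{1/3}$, and \eqref{wminus} gives
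$$
\sum w_j^-\lesssim1+\sum\eta_j^{1/3}\log(\eta_{j-1}/\eta_j)<\infty .
$$
Proposition \ref{prop:crit} now applies with the minus sign and $\nu_n=\max(w_n,0)$. Again $\mu_s(K)=0$, a contradiction.

Finally, Lemma \ref{lem:G} gives $P_{n-1}^2(0)+P_n^2(0)\gtrsim a_n$. If $\mu(\{1\})=0$, then $\sum a_n=\infty$ by \eqref{atom}. Hence $\sum P_n^2(0)=\infty$, which means that $\mu(\{0\})=0$.
\end{proof}

\section{A mass point at the origin}

We construct a resonance of Wigner--von Neumann type which nearly attains equality in Lemma \ref{lem:w}. Any sequence $0<\a_n<1$, $n\ge1$, with $\g_n=1-\a_n$ and $\g_0=1$, defines a symmetric measure on $[-1,1]$, and \eqref{delta}--\eqref{crit} hold for it.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
For $1\le n<N$, with $N$ even, let $\a_n$ be a constant $\a>1/2$. If this constant were kept forever, \eqref{delta} and \eqref{z} would give $a_n\to0$ and $z_n\to(1-\a)/(2\a-1)$. So we can make $z_{N-1}$ and $D_{N-1}$ as large as we wish. For $n\ge N$ define
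$$
\frac{\a_n}{\g_n}=\begin{cases}1+t_{n-1}+\sqrt{a_{n-1}t_{n-1}}&\mbox{for even }n,\\ 1&\mbox{for odd }n.\end{cases}
$$
Let $n$ be even and put $\varepsilon=t_{n-1}+D_{n-1}^{-1/2}$. Two applications of \eqref{vw} give
$$
z_{n+1}-z_{n-1}=1+O(\varepsilon),\qquad \sqrt{D_{n+1}}-\sqrt{D_{n-1}}=t_{n-1}(1+O(\varepsilon)).
$$
By induction $\varepsilon$ stays small, and we obtain
$$
z_n\sim n/2,\qquad \sqrt{D_n}\sim\log n,\qquad a_n\sim\frac2{n\log^2n}.
$$
So $\a_n\to1/2$ and the support is $[-1,1]$. By \eqref{atom} there are masses at $\pm1$, that is, $\sum h_n<\infty$. For odd $n>N$ we have $p_{n+1}(0)=-p_{n-1}(0)$. Hence $\sum h_np_n^2(0)<\infty$, and $0$ is a mass point too.

It remains to verify (T). For odd $n>N$ we have $\Delta_n=\Gamma_n\ge0$ on $[-1,1]$. Let $n$ be large and even, and suppose that $\Delta_n(1-u)<0$ with $0<u\le1$. By \eqref{form}, the point $1-u$ lies to the right of $I_n$, so
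$$
u<(\sqrt{\a_n}-\sqrt{\g_n})^2\le0.51/n^2 .
$$
Moreover $p_n/p_{n-1}$ lies strictly between the roots of $\g_nr^2-(1-u)r+\a_n$, and both roots are at least $1$. Thus $R_{n-1}(u)=-y<0$.

Write $R_k(u)=a_k-z_ku(1+q_k)$. By \eqref{R} and \eqref{z},
$$
1+q_k=\Bigl(1+\frac{q_{k-1}}{1+t_{k-1}}\Bigr)\Bigl(1-\frac{u(z_{k-1}(1+q_{k-1})+1)}{\a_k+a_{k-1}}\Bigr)^{-1}.
$$
We claim that for a large fixed $k_0$ and a suitable constant $C$,
$$
0\le q_k\le u\bigl(\tfrac38k^2+C\bigr)\le\tfrac15\qquad(k_0\le k<n).
$$
The case $k=k_0$ determines $C$. Let $\bar q$ be the middle expression at the index $k-1$. Since $z_k\sim k/2$, the recursion gives, with $o(1)$ small for large $k_0$,
$$
q_k\le\bar q-(2-o(1))\frac{\bar q}k+(1+o(1))(1+\bar q)^2uk\le\bar q+0.7\,uk .
$$
This proves the claim.

Now let $a,t,z,q$ be the values at the index $n-1$. We have $y+a=zu(1+q)$ and $q\le1.6\,z^2u$, so $tq\le1.6(y+a)$. Consequently
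$$
\frac uy=\frac{t(1+a/y)}{1+q}\ge t-1.6(y+a)+\frac{5at}{6y}.
$$
As $\g_n\le1/2$ and $a=o(\sqrt{at})$, it follows that
\begin{align*}
\Bigl(1+\frac y{\g_n}\Bigr)\Bigl(1+\frac uy\Bigr)&\ge1+t+0.4\,y+\frac{5at}{6y}-1.6\,a\\
&\ge1+t+\frac2{\sqrt3}\sqrt{at}-1.6\,a\ge\frac{\a_n}{\g_n}.
\end{align*}
By \eqref{crit} this contradicts $\Delta_n(1-u)<0$. Since $\Delta_n$ is even and vanishes at $1$, (T) holds.
\end{proof}

\end{document}
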